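\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Rigorous Bounds on the Ground State Structure of Ising Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the ground state of a fixed block in an Ising spin glass depends on boundary conditions at distance $L$. In every dimension $d\ge2$ we prove that it exceeds $1/L$, the rate produced by a flat domain wall, by a diverging factor, which is at least $(\ln L)^{1/2-o(1)}$ at most scales. We also prove a criterion for triviality. Suppose that a block whose side is a fixed fraction of $L$ ignores the boundary with probability bounded away from zero. Then the ground state pair is unique, and the wall between periodic and antiperiodic ground states has dimension strictly between $d-1$ and $d$. Whether the criterion is met in three dimensions remains open.
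\end{abstract}

\maketitle

It is still disputed whether a short-range spin glass has one pair of ground states or many. The droplet picture~\cite{fh,bm} predicts a single pair. A change of distant boundary conditions then inserts a domain wall of fractal dimension $d_f$, with $d-1<d_f<d$, which misses any fixed region with probability tending to one. If instead the mean field solution~\cite{mpv} is the right guide, the walls fill space and a fixed region never forgets the boundary.

Palassini and Young~\cite{py} (PY) tested these pictures by computing the probability that a central block changes when periodic boundary conditions are made antiperiodic. For $d=3$ and $L\le10$ they found a decay $L^{-\lambda}$ with $\lambda=0.32\pm0.02$, and inferred a trivial ground state structure with $d_f=d-\lambda\simeq2.68$. Similar data have been read in the opposite way~\cite{mp}. On the rigorous side, Newman and Stein report a proof of triviality for the periodic metastate in $d=2$~\cite{ns1}, while the question in $d\ge3$ is open~\cite{ns2}.

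The best lower bound we know on the influence of the boundary is due to Chatterjee~\cite{ch}. For Gaussian couplings, the central bond of a box of side $L$ depends on the boundary condition with probability at least $1/(32L)$. A single flat wall already gives this rate, so the bound allows $\lambda=1$. (Ref.~\cite{ch} also finds a fractal boundary for the possibly disconnected set overturned by perturbing all the bulk couplings. That is a different object.)

Here we go beyond the rate $1/L$ in every dimension, with no unproved assumption. We also derive both qualitative conclusions of PY, $\lambda>0$ and $\lambda<1$, from a hypothesis that assumes no decay at all.

We take
\begin{equation}
{\cal H}=-\sum_{\langle x,y\rangle}J_{xy}S_xS_y ,\qquad S_x=\pm1,
\end{equation}
on the hypercubic lattice with $d\ge2$. The couplings are independent and have a common law without atoms, for example Gaussian. Brackets $\langle\cdots\rangle$ denote the disorder average.

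On a cube of side $L$ we use the boundary conditions of PY. P is periodic. AP reverses the couplings across one face, and R reverses each of them with probability $1/2$. Let $p_{AP}(L)$ and $p_R(L)$ be the probabilities that the central block of side 2 changes, other than by a global flip, when P is replaced by AP or R. For a symmetric law the pairs (P,R) and (AP,R) have the same distribution, so $p_{AP}\le2p_R$.

To treat all boundary conditions at once, consider a bond $(x,x+e_\mu)$, with \emph{base} $x$, and the box $|y-x|_\infty\le r$, where $r\ge2$. Fix the spins on the outer layer of the box and minimize the energy. The bond belongs to the random set $U_r$ if $S_xS_{x+e_\mu}$ is not the same for all choices of the fixed spins. Let $U_1$ be the set of all bonds. Write $u(r)$ for the probability that a given bond is in $U_r$, and $u(\ell,r)$ for the probability that a given cube of side $\ell$ contains the base of a bond of $U_r$.

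Membership of $U_r$ depends only on the couplings in the box. A ground state of any larger system restricts to a ground state of the box. Hence $U_r$ decreases with $r$, and two such ground states can disagree on the bond only if it is in $U_r$. In particular
\begin{equation}
p_{AP}(L),\ p_R(L)\le d\,2^d u(r)\qquad(L\ge4r).
\label{pu}
\end{equation}

Our first result is unconditional.

\emph{Theorem 1. For every $d\ge2$, $r\,u(r)\to\infty$ as $r\to\infty$. Moreover, for all integers $k$ outside a set of density zero,}
\begin{equation}
u(2^k)\ge 2^{-k}\,\frac{k^{1/2}}{(\ln k)^3}.
\label{log}
\end{equation}

Thus a law $u(r)\asymp r^{-\lambda}$ can hold only with $\lambda<1$. The second result uses the hypothesis that, for some integer $N$ and some $\rho>0$,
\begin{equation}
u(\ell,N\ell)\le1-\rho\quad\text{for all large }\ell .
\label{H}
\end{equation}
Here $N$ may be arbitrarily large and $\rho$ arbitrarily small. Since increasing $N$ preserves (\ref{H}), we always take $N\ge4$ to be a power of 2.

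\emph{Theorem 2. If (\ref{H}) holds, there is almost surely exactly one pair of infinite-volume ground states. There are also constants $c,C>0$ and $0<\lambda_-\le\lambda_+<1$ such that}
\begin{gather}
u(\ell,r)\le C(\ell/r)^{\lambda_-},\label{up}\\
cL^{-\lambda_+}\le p_{AP}(L)\le CL^{-\lambda_-}.\label{two}
\end{gather}
\emph{For a symmetric law, (\ref{two}) also holds for $p_R$.}

The lower bounds rest on one observation. A wall must go around the regions that the local couplings make rigid, and distant rigid regions are placed independently. The wall therefore bends, and gains area, at every scale where such regions exist. Aizenman and Burchard used this mechanism for random curves~\cite{ab}. There are deterministic versions for sets that are non-flat at every place and scale~\cite{bj,david}. We need a version for random hypersurfaces that tolerates exceptional places and scales, and that keeps track of the size of the obstacles.

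Fix a small $\eta$ and a large $\ell_0$, both depending only on $d$. Given $N$ and $\rho$, call an integer $k$ \emph{stiff} if, with $r=2^k$ and $\ell=r/N$, we have $\ell\ge\ell_0$ and a cube of side $\ell$ contains at most $\eta\ell^{d-1}$ bonds of $U_r$ with probability at least $\rho$.

\emph{Proposition. (a) If infinitely many $k$ are stiff, then $L\,p_{AP}(L)\to\infty$. (b) Let $0<\kappa\le1$. If at least $\kappa\log_2L$ of the integers $k\le\log_2L$ are stiff, then}
\begin{equation}
p_{AP}(L)\ge cL^{-1+1/\Delta},\qquad \Delta=\lceil CN^2\ln^3N\rceil,
\label{prop}
\end{equation}
\emph{where $c,C>0$ depend only on $d$, $\rho$ and $\kappa$.}

We first deduce the two theorems and then prove the Proposition.

\emph{Proof of Theorem 1.} By Markov's inequality, $k$ is stiff with $\rho=1/2$ whenever
\begin{equation}
(2d/\eta)\,2^ku(2^k)\le N\le 2^k/\ell_0 .
\label{markov}
\end{equation}
Suppose that $r\,u(r)$ stays bounded along a sequence. By monotonicity it does so along powers of 2. For some fixed $N$, infinitely many $k$ are then stiff. Part (a) and (\ref{pu}) give $r\,u(r)\to\infty$, a contradiction.

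Next suppose that the set of $k$ violating (\ref{log}) has upper density greater than $2\kappa>0$. It then has arbitrarily large elements $K$ such that at least $2\kappa K$ of its elements are at most $K$. Let $N$ be the least power of 2 above $(2d/\eta)K^{1/2}/\ln^3K$. By (\ref{markov}), all but $O(\ln K)$ of these elements are stiff. Apply (b) with $L=2^{K+2}$. Since $\Delta\le CK/\ln^3K$, Eq.~(\ref{pu}) gives $2^Ku(2^K)\ge c\exp(c\ln^3K)$. For large $K$ this contradicts the choice of $K$. $\square$

\emph{Proof of Theorem 2.} Under (\ref{H}) every large $k$ is stiff. Part (b) with $\kappa=1/2$ gives the lower bound in (\ref{two}), with $\lambda_+=1-1/\Delta$.

For the upper bounds, fix a large $\ell$ and put $T=\lceil20N/\rho\rceil$ and $r_s=NT^s\ell$. Divide a cube of side $T^s\ell$ into cubes of side $\ell$, and let $X_s$ count those containing the base of a bond of $U_{r_s}$. Then $X_{s+1}\le\chi Z$, where $Z$ is a sum of $T^d$ translates of $X_s$ and $\chi$ is the indicator that $X_{s+1}\ne0$. By (\ref{H}), $\langle\chi\rangle\le1-\rho$. Each translate is independent of all but $(5N)^d$ of them. With $\|X\|=\langle X^2\rangle^{1/2}$ we obtain
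\begin{align*}
\|X_{s+1}\|&\le\sqrt{1-\rho}\,\langle Z\rangle+\|Z-\langle Z\rangle\|\\
&\le\big[\sqrt{1-\rho}+(5N/T)^{d/2}\big]T^d\|X_s\|\\
&\le(1-\rho/4)\,T^d\|X_s\| .
\end{align*}
Hence $u(\ell,r_s)=T^{-sd}\langle X_s\rangle\le(1-\rho/4)^s$. Monotonicity in $\ell$ and $r$ gives (\ref{up}) with $\lambda_-=-\ln(1-\rho/4)/\ln T$. The remaining bounds follow from (\ref{pu}) and $p_{AP}\le2p_R$. Finally, two infinite-volume ground states can disagree only on $\bigcap_rU_r$, which is almost surely empty. $\square$

We turn to the Proposition. From here on $c,C>0$ may change from line to line. They may depend on $d$, $\rho$ and $\kappa$, but not on $N$ or on any length. A subscript $\Gamma$ allows dependence on $\Gamma$ as well.

We begin with deterministic estimates. Let $f:\mathbb Z^d\to\{\pm1\}$, which will eventually be the product of two ground states. Extend $f$ to $\mathbb R^d$ as a constant on each cell $x+[0,1)^d$. Its \emph{wall} is the set of bonds across which it changes sign. For a cube $X$, let $W(X)$ be the number of wall bonds inside $X$, and let $M(X)$ be the volume in $X$ occupied by the minority sign.

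A cube of \emph{level} $K$ is a dyadic cube $Q$ of side $2^K$, and $3Q,5Q,\dots$ are its concentric dilates. Put
\[
v(Q)=2^{-K}M(3Q)\le C2^{K(d-1)} .
\]
For $j\le K$, let $V_j$ and $V_j^+$ be the sums of $v(B)$ over the level-$j$ cubes $B$ in $3Q$ and in $5Q$ respectively. Among the level-$j$ cubes in $3Q$, let $Y_j$ be those on which $f$ has positive mean. Let $\partial Y_j$ be the set of adjacent pairs of these cubes with exactly one member in $Y_j$.

Each member $B$ of such a pair has $M(3B)\ge2^{jd}/2$, and every $B$ has $M(B)\le2^jv(B)$. Therefore
\begin{equation}
\begin{split}
|\partial Y_j|&\le C2^{-j(d-1)}V_j,\\
M(3Q)&\le2^jV_j+2^{jd}\min(|Y_j|,|Y_j^c|).
\end{split}
\label{Y}
\end{equation}
The isoperimetric inequality in a cubic grid~\cite{bl} states that $\min(|Y|,|Y^c|)\le C|\partial Y|^{d/(d-1)}$. It gives
\begin{equation}
2^Kv(Q)\le2^jV_j+CV_j^{d/(d-1)} .
\label{iso}
\end{equation}
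Consequently
\begin{equation}
v(Q)\le CV_j,\qquad V_i\le CV_j^+\quad(j\le i\le K).
\label{mono}
\end{equation}
The first bound follows from (\ref{iso}) if $V_j\le2^{K(d-1)}$, and is trivial otherwise. The second follows by applying the first to each cube of level $i$.

To detect small gains of area we need a measure of area that is exactly monotone in the scale. Let $\phi_j$ be the uniform density on the centered cube of side $2^j$. Let $\Omega_j\supset3Q$ be the cube concentric with $Q$ of side $5\cdot2^K-2^{j+1}$. Define
\[
g_j=f*\phi_0*\cdots*\phi_j,\qquad I_j=\int_{\Omega_j}|\nabla g_j| .
\]
On a level-$j$ cube $B$, $g_j$ depends only on $f$ in $3B$. The gradient of $\phi_j$ has total variation $2d\,2^{-j}$. Subtracting from $f$ its majority sign in $3B$, we find $\int_B|\nabla g_j|\le4d\,v(B)$. Hence
\begin{equation}
I_j\le4d\,V_j^+ .
\label{IV}
\end{equation}

For $j<j'\le K$ we have $g_{j'}=\psi*g_j$ with $\psi=\phi_{j+1}*\cdots*\phi_{j'}$. Since $\Omega_{j'}+\mathrm{supp}\,\psi\subset\Omega_j$,
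\begin{gather}
I_j-I_{j'}\ge\int_{\Omega_{j'}}\delta(x)\,dx,\label{dec}\\
\delta(x)=\int\psi(x-y)\big(|\nabla g_j|-\nu(x)\cdot\nabla g_j\big)(y)\,dy\ge0,\nonumber
\end{gather}
where $\nu(x)$ is a unit vector along $\nabla g_{j'}(x)$, chosen arbitrarily if this gradient vanishes. The quantity $\delta$ is a smoothed form of De Giorgi's excess~\cite{giusti}. We also have $\psi\ge2^{-d(j'+1)}$ on the centered cube of side $2^{j'}$. Indeed, in each coordinate the factors other than $\phi_{j'}$ form a symmetric law supported in $[-2^{j'-1},2^{j'-1}]$.

Now we show that a stiff $k$ forces a gain in (\ref{dec}). Put $r=2^k$, $\ell=r/N$ and $t=mr=2^i$, where $m$ is a power of 2 chosen below. Define $j$ by $2^j=\ell/4$, and let $j'$ be the least integer with $2^{j'}\ge8d^2t$. We call $[j,j']$ the \emph{window} of $k$.

Call $z\in\mathbb Z^d$ an \emph{anchor} if the cube of side $\ell$ centered at $z$ contains at most $\eta\ell^{d-1}$ bonds of $U_r$. If the wall in that cube lies in $U_r$, its minority volume is at most $C\eta^{d/(d-1)}\ell^d$. The kernel defining $g_j$ is bounded by $(4/\ell)^d$ and has half-width less than $\ell/4$. For small $\eta$ it follows that, throughout the ball $|y-z|\le\ell/4$,
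\begin{equation}
\text{either}\quad g_j\ge3/4\quad\text{or}\quad g_j\le-3/4 .
\label{anchor}
\end{equation}

Call a level-$i$ cube $B$ \emph{good} if every hyperplane meeting $3B$ has at least $c_0\rho\ell t^{d-1}$ anchors that are within $\ell/8$ of it and within $2dt$ of the center of $B$. For a small $c_0=c_0(d)$,
\begin{equation}
\Prob(B\text{ is not good})\le C(mN)^de^{-cm}.
\label{good}
\end{equation}
To see this, fix one hyperplane and use the distance $\ell/16$ in place of $\ell/8$. As $\ell\ge\ell_0$, there are at least $2c_0\ell t^{d-1}$ candidate points, and each is an anchor with probability at least $\rho$. Group them by a grid of cubes of side $4r$. There are at most $Cm^{d-1}$ groups, each of at most $C\ell r^{d-1}$ points. The groups split into $2^d$ families, and within a family they are independent. By Hoeffding's inequality, the number of anchors falls below half its mean with probability at most $Ce^{-cm^{d-1}}$. Finally, a net of $C(t/\ell)^d$ hyperplanes approximates all the others to within $\ell/16$ in the relevant ball. A union bound gives (\ref{good}).

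We take $m$ of order $\ln N$, with a large enough prefactor that (\ref{good}) is below a small constant $\beta=\beta(d)$ to be fixed shortly. Every window then has length at most $C\ln N$.

\emph{Lemma 1. Let $B\in Y_i$ be good and adjacent to a cube $B'\notin Y_i$. Suppose that the wall within distance $3dt$ of the center of $B$ lies in $U_r$. Then}
\[
\int_B\delta\ge c\,t^{d-1}/(N\ln N)^2 .
\]

\emph{Proof.} Write $g=g_j$ and fix any unit vector $\nu$. Let $\Sigma$ be a cube of side $6dt$, concentric with $B$, with one axis along $\nu$. Define $\epsilon$ by
\[
\int_\Sigma(|\nabla g|-\nu\cdot\nabla g)=\epsilon\,t^{d-1}.
\]
We have $\psi(x-y)\ge ct^{-d}$ for $x\in B$ and $y\in\Sigma$. It therefore suffices to prove $\epsilon\ge c(\ell/t)^2$, and we may assume that $\epsilon$ is below a small constant.

Let $\bar g(\xi)$ be the mean of $g$ over the section $\nu\cdot y=\xi$ of $\Sigma$, regarded also as a function on $\Sigma$. The negative part of $\nu\cdot\nabla g$ has integral at most $\epsilon t^{d-1}$. Hence
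\begin{equation}
\bar g(\xi)\le\bar g(\xi')+1/8\qquad(\xi<\xi').
\label{almost}
\end{equation}
The transverse gradient obeys
\[
|\nabla_\perp g|^2=(|\nabla g|-\nu\cdot\nabla g)(|\nabla g|+\nu\cdot\nabla g).
\]
Also $\int_\Sigma\nu\cdot\nabla g\le Ct^{d-1}$, because $|g|\le1$. The Cauchy--Schwarz inequality gives $\int_\Sigma|\nabla_\perp g|\le C\sqrt\epsilon\,t^{d-1}$. By the Poincar\'e inequality on each section,
\begin{equation}
\int_\Sigma|g-\bar g|\le C\sqrt\epsilon\,t^d .
\label{poin}
\end{equation}

On each of $B$ and $B'$, the means of $f$ and $\bar g$ thus differ by at most $C\ell/t+C\sqrt\epsilon\le1/8$. The mean of $f$ is positive on $B$ and not on $B'$. By continuity, $|\bar g|\le1/8$ on some section $\nu\cdot y=\xi_0$ that meets $3B$. By (\ref{almost}), $\bar g\le1/4$ below this section and $\bar g\ge-1/4$ above it.

Since $B$ is good, at least $c\ell t^{d-1}$ anchors lie within $\ell/8$ of the section. The ball of radius $\ell/4$ about each of them lies in $\Sigma$ and has volume at least $c\ell^d$ on both sides. On one side, (\ref{anchor}) gives $|g-\bar g|\ge1/2$. No point belongs to more than $\ell^d$ of these balls. Hence $\int_\Sigma|g-\bar g|\ge c\ell t^{d-1}$, and (\ref{poin}) gives $\sqrt\epsilon\ge c\ell/t$. $\square$

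Next we add these gains over many scales. Call $f$ \emph{admissible} for a cube $Q$ of level $K$ if its wall inside $7Q$ lies in $U_{2^K}$.

\emph{Lemma 2. For each $\Gamma\ge1$ there are $\Lambda_\Gamma$, $h_\Gamma$ and $c_\Gamma>0$ with the following property. Let $Q$ have level $K$, let $K_0\ge0$ and $h\ge h_\Gamma$, and suppose that $[K_0,K-h]$ contains at least $\Lambda_\Gamma N^2\ln^3N$ stiff integers. Outside an event of probability at most $\exp(-c_\Gamma2^h)$, every admissible $f$ satisfies $V^+_{K_0}\ge\Gamma v(Q)$.}

\emph{Proof.} Select at least $c\Lambda_\Gamma N^2\ln^2N$ stiff integers whose windows are disjoint and lie in $[K_0,K-h]$. Suppose that an admissible $f$ has $V^+_{K_0}<\Gamma v(Q)$. Using (\ref{iso}) with $j=K_0$, and taking $2^h\ge2\Gamma$, we find
\begin{equation}
M(3Q)\ge c_\Gamma2^{Kd},\qquad V^+_{K_0}\le C_\Gamma2^{K(d-1)}.
\label{contra}
\end{equation}
For a selected integer put $n=2^{K-i}\ge2^h$. If $h_\Gamma$ is large, (\ref{Y}), (\ref{mono}) and (\ref{contra}) give
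\[
|\partial Y_i|\le C_\Gamma n^{d-1},\qquad\min(|Y_i|,|Y_i^c|)\ge c_\Gamma n^d .
\]

View the level-$i$ cubes in $3Q$ as the vertices of a grid. Link two edges of this grid if they belong to a common elementary square. Each linked component of $\partial Y_i$ meets every elementary square an even number of times, so it is itself the boundary of a set (compare Ref.~\cite{timar}). Up to complementation, $Y_i$ is the symmetric difference of these sets. If the largest component has $s_0$ edges, isoperimetry gives
\[
\min(|Y_i|,|Y_i^c|)\le Cs_0^{1/(d-1)}|\partial Y_i| .
\]
Therefore $s_0\ge c_\Gamma n^{d-1}$.

Call an edge good if both its cubes are good. There are at most $Cn^dC^s$ linked sets of $s$ edges. The goodness of a cube depends only on couplings within distance $Ct$, with $C=C(d)$. So if half the edges of such a set are not good, one of at most $4^s$ families of $cs$ independent cubes contains no good cube. The total probability of this is at most $Cn^d(C\beta^c)^s$, with constants depending only on $d$. We fix $\beta$ so that it is at most $Cn^d2^{-s}$.

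Now sum over $s\ge c_\Gamma n^{d-1}$ and over the powers of two $n\ge2^h$. Outside an event of probability at most $\exp(-c_\Gamma2^h)$, which does not depend on $f$, every such linked set has at least half its edges good.

Lemma 1 then applies to at least $c_\Gamma n^{d-1}$ cubes for each selected integer. By (\ref{dec}), each window gives
\[
I_j-I_{j'}\ge c_\Gamma2^{K(d-1)}/(N\ln N)^2 .
\]
The $I_j$ are nonnegative and nonincreasing. Summing over the windows and using (\ref{IV}), we get $V^+_{K_0}\ge c_\Gamma\Lambda_\Gamma2^{K(d-1)}$, where $c_\Gamma$ does not depend on $\Lambda_\Gamma$. For large $\Lambda_\Gamma$ this contradicts (\ref{contra}). $\square$

To make the gains multiply, define
\[
G(Q)=\inf W(7Q)/v(Q),
\]
where the infimum is over admissible $f$ with $v(Q)>0$. It depends only on the couplings in $11Q$, and $G\ge3^{-d}$ at level 0. Let $K_0\le K-2$. Any $f$ admissible for $Q$ is admissible for each level-$K_0$ cube $B\subset5Q$. The cubes $7B$ lie in $7Q$ and overlap at most $7^d$ times, so
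\begin{equation}
W(7Q)\ge7^{-d}\sum_{B\subset5Q}G(B)\,v(B),
\label{sum}
\end{equation}
where terms with $v(B)=0$ are omitted.

Take $K_0=K-\Delta$ and call these $n_c=(5\cdot2^\Delta)^d$ cubes the children of $Q$. Two children $B,B'$ are \emph{distant} if $11B$ and $11B'$ are disjoint. Let $G_1$ be the least value of $G$ among the children, and $G_2\ge G_1$ the least value among those distant from a fixed minimizer. For an integer $\alpha=\alpha(d)\ge1$ we always have
\begin{equation}
G(Q)\ge2^{-\alpha}\min(G_2,\,2^\Delta G_1).
\label{always}
\end{equation}
Indeed, if the distant children carry at least half of $V^+_{K_0}$, then (\ref{sum}) and (\ref{mono}) give $W(7Q)\ge cG_2v(Q)$. Otherwise a bounded number of children carry half of it, so $V^+_{K_0}\le C2^{K_0(d-1)}$. Then (\ref{iso}) gives $v(Q)\le C2^{-\Delta}V^+_{K_0}$, and (\ref{sum}) gives $W(7Q)\ge c2^\Delta G_1v(Q)$.

Set $\gamma=\lceil4(\alpha+1)/\kappa\rceil$ and $\Gamma=7^d2^{\gamma+1}$. Take $\Delta$ as in (\ref{prop}) with $C$ large, and $h=\lceil2\log_2\Delta\rceil$. Call stage $s$ \emph{rich} if $((s-1)\Delta,s\Delta]$ contains at least $\kappa\Delta/4$ stiff integers. For $Q$ of level $s\Delta$ at a rich stage, Lemma 2 and (\ref{sum}) give
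\begin{equation}
\Prob\big(G(Q)<2^{\gamma+1}G_1\big)\le e^{-c\Delta^2}.
\label{rich}
\end{equation}

Let $E_0=0$, and let $E_s-E_{s-1}$ equal $\gamma$ at rich stages and $-\alpha$ at the others. Put $\omega=n_c^{-3}$. We claim that, for $Q$ of level $s\Delta$ and every integer $\tau\ge0$,
\begin{equation}
\Prob\big(G(Q)<3^{-d}2^{E_s-\tau}\big)\le\omega^{\tau+1}.
\label{tail}
\end{equation}
This holds for $s=0$. For the induction step put $a=E_s-E_{s-1}+\alpha$, which is $0$ or $\gamma+\alpha$, and is less than $\Delta$.

If $\tau\ge2a$, use (\ref{always}) and the independence of distant children. The probability in (\ref{tail}) is at most
\[
n_c^2\,\omega^{2(\tau-a+1)}+n_c\,\omega^{\tau-a+\Delta+1}\le(n_c^2+n_c)\,\omega^{\tau+2}\le\omega^{\tau+1}.
\]
If $\tau<2a$, the stage is rich, and (\ref{rich}) bounds the probability by $e^{-c\Delta^2}+n_c\omega^{\tau+2}$. This is again at most $\omega^{\tau+1}$ for large $\Delta$, since $\tau$ is bounded and $\ln(1/\omega)\le C\Delta$. This proves (\ref{tail}).

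It remains to return to the torus. Extend the couplings periodically to $\mathbb Z^d$. The P and AP ground states lift to a periodic and an antiperiodic configuration for these same couplings. Let $f$ be their product, so that $f(x+Le_1)=-f(x)$. If $2^K\le L/20$, then $f$ is admissible for every cube $Q$ of level $K$, and each $G(Q)$ has the same law as for independent couplings.

Choose a dyadic cube $\hat Q$ with side in $[L,2L)$. Since $f$ has mean zero on a cube of side $2L$, we have $v(\hat Q)\ge L^{d-1}$. Equations (\ref{sum}) and (\ref{mono}) give $W(7\hat Q)\ge cL^{d-1}\min G$, where the minimum runs over at most $(10L/2^K)^d$ cubes of level $K$. The law of the wall is translation invariant, and the block contains a bond in every direction. Hence $\langle W(7\hat Q)\rangle\le CL^dp_{AP}(L)$, and
\begin{equation}
p_{AP}(L)\ge c\,L^{-1}\langle\min G\rangle ,
\label{torus}
\end{equation}
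with $c$ depending only on $d$.

For part (a), fix any $\Gamma\ge1$, take $L/40<2^K\le L/20$, and choose $h\ge h_\Gamma$ with $400^d\exp(-c_\Gamma2^h)\le1/2$. For large $L$, Lemma 2 applies with $K_0=0$. By (\ref{sum}), $\min G\ge21^{-d}\Gamma$ with probability at least $1/2$. As $\Gamma$ is arbitrary, (\ref{torus}) proves (a).

For part (b), let $s$ be the largest integer with $2^{s\Delta}\le L/20$, and put $K=s\Delta$. If $s<8/\kappa$, then $L^{1/\Delta}\le C$. In that case it suffices that $p_{AP}\ge1/L$, which holds because every line along $e_1$ meets the wall.

Otherwise, at most $\Delta+5$ of the stiff integers counted in (b) exceed $K$, so at least $\kappa s\Delta/2$ lie in $(0,K]$. At least $\kappa s/4$ stages are then rich, and
\[
E_s\ge(\gamma\kappa/4-\alpha)s\ge s .
\]
By (\ref{tail}), $\min G\ge3^{-d}2^s$ except with probability $40^dn_c\omega\le1/2$. Since $2^s\ge cL^{1/\Delta}$, Eq.~(\ref{torus}) gives (\ref{prop}). The Proposition is proved. $\square$

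The numerical estimates lie well inside the interval $d-1<d_f<d$ of Theorem 2. Besides the value of PY, strong disorder renormalization gives $d_f\simeq2.55$ in $d=3$~\cite{monthus}, and exact ground states give $d_f\simeq1.27$ in $d=2$~\cite{kw}. Our constants are far too small to compete with these values. The lower bounds on $u$ and $p_{AP}$ use neither planarity nor the symmetry of the couplings.

In summary, we have proved that the influence of the boundary on a spin glass ground state decays strictly more slowly than $1/L$ in every dimension $d\ge2$. We have also reduced triviality with fractal walls to the single condition (\ref{H}), which Theorem 2 shows to be equivalent to the droplet scaling bound (\ref{up}). Two limitations remain. The unconditional gain is logarithmic, and concerns the worst boundary condition rather than AP or R. We also have not proved (\ref{H}), and data for a few boundary conditions do not establish it, so triviality in three dimensions is not settled here.

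\end{document}
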